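\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lf}{[\dot f]_\infty}
\newcommand{\CJK}{C_{\mathrm{JK}}}
\newcommand{\np}[1]{\left\|#1\right\|_{(p)}}

\title[Gaussian concentration for the multilevel Euler method]
{A short proof of Gaussian concentration for the multilevel Monte Carlo
Euler method with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the concentration inequality of Jourdain and
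Kebaier for the multilevel Monte Carlo Euler estimator of a stochastic
differential equation with constant diffusion coefficient. The inequality is
obtained for all deviations, with no threshold, for Lipschitz test functions
and under weaker assumptions on the drift. Instead of using Malliavin calculus,
we apply It\^o's formula and Gronwall's lemma to compare the even moments of the
difference of two Euler schemes with those of a Gaussian variable.
\end{abstract}

\maketitle

\section{Introduction}

We study the deviations of the multilevel Monte Carlo estimator of Giles
\cite{Gil} for the quantity $\E f(X_T)$. Here $T>0$, the function $f:\R^d\to\R$
is Lipschitz with constant $\Lf>0$, and
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+dW_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $b:\R^d\to\R^d$ is Lipschitz and $W$ is a $d$-dimensional Brownian motion.
The Euler scheme with $n$ steps is defined by
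\[
dX^n_t=b(X^n_{\eta_n(t)})\,dt+dW_t,\qquad X^n_0=x_0,\qquad
\eta_n(t)=\Big\lfloor\frac{nt}{T}\Big\rfloor\frac Tn .
\]
Given integers $m\ge2$ and $L,N_0,\dots,N_L\ge1$, the estimator is
\begin{equation}\label{estim}
\hat Q=\frac1{N_0}\sum_{k=1}^{N_0}f(X^1_{T,k})
+\sum_{\ell=1}^L\frac1{N_\ell}\sum_{k=1}^{N_\ell}
\Big(f(X^{m^\ell}_{T,k})-f(X^{m^{\ell-1}}_{T,k})\Big).
\end{equation}
Each of the $N_0+\dots+N_L$ summands uses its own independent copy of $W$, which
drives both schemes when the summand is a difference.

For a single Euler scheme, concentration bounds can be found in Frikha and
Menozzi \cite{FriMen}. The multilevel case requires a bound which reflects the
small variance, of order $n^{-2}$, of $F=f(X^{mn}_T)-f(X^n_T)$. This was achieved
by Jourdain and Kebaier \cite[Theorems 3.2 and 3.3]{JK}, whose proof is the only
one we know of. They assume that $b$ is $\mathscr C^3$ with bounded first and
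second derivatives, that $\nabla\Delta b$ grows at most linearly, and that
$\nabla f$ is Lipschitz. They obtain a Gaussian bound for deviations below a
threshold, which is of order $\varepsilon^{2/3}$ when the estimator is optimized
for a root mean square error $\varepsilon$. Following Houdr\'e and Privault
\cite{HouPri}, they represent $F-\E F$ by the Clark--Ocone formula. This leads
them to estimate exponential moments of the square of the Malliavin derivative
of $F$, which is the source of both the threshold and the extra regularity.

Our observation is that $F$ need not be differentiated. A centered variable has
a Gaussian-type moment generating function as soon as its moments grow like
Gaussian ones, and
\[
|F|\le\Lf\,|X^{mn}_T-X^n_T|.
\]
So a strong error estimate with the right dependence on the order of the moment
is enough. We get one by running the usual mean square argument in a suitably
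normalized $L^{2p}$ norm, in which the constants do not depend on $p$.

The ingredients are known. That $n|X^{mn}_T-X^n_T|$ has Gaussian tails is
already shown in \cite[Theorem 3.1]{JK}, by a longer argument based on products
of random matrices. We do not use that result, but we borrow from its proof the
weight $\gamma$ of Section \ref{sec:strong} and the way it is averaged. The
link between moments and sub-Gaussianity is textbook material \cite{BLM}, and
our normalization of the moments is the one found in Buldygin and Kozachenko
\cite{BulKoz}. Bounding moments of stochastic integrals by It\^o's formula is
classical, see Zakai \cite{Zak}.

In Section \ref{sec:mse}, we state the strong error estimate and bound the bias
and the variance of $\hat Q$. Section \ref{sec:conc} contains the main result,
Theorem \ref{thm:main}, which is the inequality of \cite{JK} for all deviations
and with simpler constants. The proofs are completed in Sections
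\ref{sec:strong} and \ref{sec:mgf}. The appendix, which they do not rely on,
compares the constants. For $T\ge1$, ours are no larger than those established in
\cite{JK}, so that the theorems proved there follow with their original
constants. For $T<1$, the variance constant printed in \cite{JK} contains a
spurious factor $T$, and we show by an example that it can be too small. In that
range, ours is at most $T^{-2}$ times the printed one.

\subsection*{Notations}
\begin{itemize}
\item We write $|\cdot|$ for the Euclidean norm of a vector and for the
Hilbert--Schmidt norm of a $d\times d$ matrix, and $\|\cdot\|$ for the operator
norm. Thus $|A|\le\sqrt d\,\|A\|$.
\item $\nabla b$ is the Jacobian matrix of $b$ and $\Delta b$ its coordinatewise
Laplacian.
\item We set $\hat\eta_n(t)=\lceil nt/T\rceil T/n$, and
$\eta_\infty(t)=\hat\eta_\infty(t)=t$, $X^\infty=X$.
\item We set $B=|b(x_0)|$ and $\mu=(m-1)/m$, with $\mu=1$ if $m=\infty$.
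\item For $p\in\N^*$ and a random vector $\xi$, we set
\[
\np{\xi}=\bigg(\frac{\E|\xi|^{2p}}{(2p-1)!!}\bigg)^{1/(2p)},\qquad
(2p-1)!!=\frac{(2p)!}{2^p\,p!}.
\]
This is a multiple of the $L^{2p}$ norm. It equals $1$ for a standard real
Gaussian variable, and $\np{c}\le|c|$ for a constant $c$.
\end{itemize}

\section{Strong error and mean square error}\label{sec:mse}

\subsection{Assumption and strong error estimate}

\subsection*{Assumption (R)}
The drift $b$ belongs to $\mathscr C^2(\R^d,\R^d)$, and there are constants
$\beta>0$ and $a_0,a_1\ge0$ such that
\[
\forall x\in\R^d,\qquad\|\nabla b(x)\|\le\beta,\qquad
|\Delta b(x)|\le2(a_0+a_1|x-x_0|).
\]
This is Assumption (R1) of \cite{JK}, where $a_0=a_1$. For
$m\in\{2,3,\dots\}\cup\{\infty\}$, we define $K_m$ by
\begin{equation}\label{K}
\sqrt{K_m}=\beta\sqrt{\frac{d(1+\mu)}6}\int_0^T\frac{e^{\beta(T-s)}}{2\sqrt s}\,ds
+\frac{\sqrt\mu}2\int_0^Te^{\beta(T-s)}\psi(s)\,ds,
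\end{equation}
where
\[
\psi(s)=e^{\beta s}\big(\beta B+(\beta^2+a_1)\sqrt{d\,s}\,\big)
+a_0+a_1B\,\frac{e^{\beta s}-1}{\beta}.
\]
The following estimate is proved in Section \ref{sec:strong}.

\begin{prop}\label{prop:strong}
Under $(\mathbf R)$, for all $n,p\in\N^*$ and $m\in\{2,3,\dots\}\cup\{\infty\}$,
\[
\np{X^{mn}_T-X^n_T}^2\le K_m\,\frac{\mu T^2}{n^2}.
\]
\end{prop}

\subsection{Bias and variance of the estimator}
We shall use the Gaussian concentration inequality \cite[Theorem 5.5]{BLM}: if
$G$ is a standard Gaussian vector and $\varphi$ is $c$-Lipschitz, then
$\E e^{\lambda(\varphi(G)-\E\varphi(G))}\le e^{\lambda^2c^2/2}$ for all
$\lambda\in\R$. Since $X^1_T=x_0+Tb(x_0)+W_T$, it gives
\begin{equation}\label{level0}
\forall\lambda\in\R,\qquad
\E\, e^{\lambda(f(X^1_T)-\E f(X^1_T))}\le e^{\lambda^2\Lf^2T/2},
\end{equation}
and in particular $\operatorname{Var}f(X^1_T)\le\Lf^2T$. Let
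\[
\delta=\frac{\Lf T\sqrt{K_\infty}}{m^L},\qquad
v_0=\frac{\Lf^2T}{N_0},\qquad
v_1=\Lf^2\sum_{\ell=1}^L\frac{K_m(m-1)T^2}{N_\ell\,m^{2\ell-1}}.
\]
The expectations in \eqref{estim} telescope to $\E\hat Q=\E f(X^{m^L}_T)$.
Hence Proposition \ref{prop:strong} with $p=1$ yields
\begin{equation}\label{bias}
|\E\hat Q-\E f(X_T)|\le\delta,\qquad\operatorname{Var}\hat Q\le v_0+v_1,
\end{equation}
and the mean square error is at most $\delta^2+v_0+v_1$. The proposition is
applied separately to the bias and to the levels, so here and below $K_\infty$
and $K_m$ may be computed from different admissible pairs $(a_0,a_1)$.

\section{Concentration of the multilevel estimator}\label{sec:conc}

\subsection{The moment generating function}
The next result is \cite[Theorem 3.2]{JK} with no restriction on $\lambda$. Its
proof is given in Section \ref{sec:mgf}.

\begin{theorem}\label{thm:mgf}
Assume $(\mathbf R)$ and let $f$ be Lipschitz with constant $\Lf$. For all
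$\lambda\in\R$,
\[
\E\exp\Big(\lambda\big[\hat Q-\E f(X^{m^L}_T)\big]\Big)\le
\exp\bigg\{\lambda^2\Lf^2\bigg(\frac T{2N_0}
+\sum_{\ell=1}^L\frac{K_m(m-1)T^2}{N_\ell\,m^{2\ell-1}}\bigg)\bigg\}.
\]
\end{theorem}

\subsection{Deviation bounds}
The right-hand side above is $e^{\lambda^2(v_0+2v_1)/2}$. For $r\ge0$, Markov's
inequality with $\lambda=\pm r/(v_0+2v_1)$ therefore gives
\[
\PP\big(|\hat Q-\E\hat Q|\ge r\big)\le2\exp\Big(-\frac{r^2}{2(v_0+2v_1)}\Big).
\]
Taking $r=(\alpha-\delta)_+$ and using \eqref{bias}, we arrive at the main
result.

\begin{theorem}\label{thm:main}
Assume $(\mathbf R)$ and let $f$ be Lipschitz with constant $\Lf$. For all
$\alpha\ge0$,
\[
\PP\big(|\hat Q-\E f(X_T)|\ge\alpha\big)\le
2\exp\left(-\frac{\Big(\alpha-\frac{\Lf T\sqrt{K_\infty}}{m^L}\Big)_+^2}
{2\Lf^2\Big(\frac T{N_0}
+\sum_{\ell=1}^L\frac{2K_m(m-1)T^2}{N_\ell\,m^{2\ell-1}}\Big)}\right).
\]
\end{theorem}

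The variance parameter $v_0+2v_1$ is at most twice the variance bound in
\eqref{bias}. Since $(\alpha-\delta)_+^2\ge\alpha^2/2-\delta^2$, we deduce a
bound with numerical constants.

\begin{corollary}\label{cor}
If $\delta^2+v_0+v_1\le\varepsilon^2$, then
\[
\forall\alpha\ge0,\qquad\PP\big(|\hat Q-\E f(X_T)|\ge\alpha\big)\le
2e^{1/4}\exp\Big(-\frac{\alpha^2}{8\varepsilon^2}\Big).
\]
\end{corollary}

As in \cite{Gil,JK}, the hypothesis can be met at cost
$\mathcal O(\varepsilon^{-2})$ as $\varepsilon\to0$. It suffices to take the least
$L$ with $\delta\le\varepsilon/2$, and
$N_\ell=\lceil c\,\varepsilon^{-2}m^{-3\ell/2}\rceil$ with $c$ large enough.

\section{Moments of the difference between two Euler schemes}\label{sec:strong}

We need two standard lemmas.

\begin{lemma}\label{lem:ito}
Let $H$ be a progressively measurable $d\times d$ matrix-valued process with
$|H_s|^2\le q(s)$, where $q$ is deterministic, measurable and bounded. Then, for
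all $p\in\N^*$ and $t\in[0,T]$,
\[
\np{\int_0^tH_s\,dW_s}^2\le\int_0^tq(s)\,ds .
\]
In particular, $\np{W_t}\le\sqrt{d\,t}$.
\end{lemma}

\begin{proof}
The martingale $M_t=\int_0^tH_s\,dW_s$ has moments of all orders because $H$ is
bounded. The Hessian of $x\mapsto|x|^{2p}$ has operator norm
$2p(2p-1)|x|^{2p-2}$, so It\^o's formula gives
\[
\E|M_t|^{2p}\le p(2p-1)\int_0^tq(s)\,\E|M_s|^{2p-2}\,ds.
\]
By induction on $p$, we get
$\E|M_t|^{2p}\le(2p-1)!!\,\big(\int_0^tq(s)\,ds\big)^p$.
\end{proof}

\begin{lemma}\label{lem:gron}
Let $k\in\N^*\cup\{\infty\}$, and let $u,g:[0,T]\to\R_+$ be measurable, with $u$
bounded and $g$ integrable. Set
$z(t)=\int_0^t\big(g(s)+\beta u(\eta_k(s))\big)ds$. If $u\le z$ on the grid
$\eta_k([0,T])$, then $z(t)\le\int_0^te^{\beta(t-s)}g(s)\,ds$ for all
$t\in[0,T]$.
\end{lemma}

\begin{proof}
As $z$ is non-decreasing, $u(\eta_k(s))\le z(\eta_k(s))\le z(s)$. Hence
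$(e^{-\beta s}z(s))'\le e^{-\beta s}g(s)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strong}]
Fix $p$ and write $Y=X^{mn}$, $h=T/n$ and $t_k=kh$. Since $b$ is Lipschitz, the
moments of $Y_t$ and $X^n_t$ are bounded on $[0,T]$. The Brownian terms cancel in
the difference, which gives
\begin{equation}\label{dec}
Y_{t_k}-X^n_{t_k}=V_k+\int_0^{t_k}\big(b(Y_{\eta_n(s)})-b(X^n_{\eta_n(s)})\big)ds,
\end{equation}
where $V_k=\int_0^{t_k}\big(b(Y_{\eta_{mn}(s)})-b(Y_{\eta_n(s)})\big)ds$.

Let $\gamma=\hat\eta_n-\hat\eta_{mn}$. For finite $m$, this function takes on
each interval $(t_j,t_{j+1}]$ the successive values $(m-1)h/m,\dots,h/m,0$, on
pieces of length $h/m$. For $m=\infty$, it equals $t_{j+1}-s$ there. In both
cases it is non-increasing on $(t_j,t_{j+1}]$, and
\begin{equation}\label{gamma}
\frac1h\int_{t_j}^{t_{j+1}}\gamma(s)\,ds=\frac{\mu h}2,\qquad
\frac1h\int_{t_j}^{t_{j+1}}\gamma(s)^2\,ds=\frac{\mu(1+\mu)h^2}6.
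\end{equation}
Summation by parts on each of these intervals (integration by parts if
$m=\infty$) shows that $V_k=\int_0^{t_k}\gamma(s)\,d\big(b(Y_s)\big)$. By It\^o's
formula,
\begin{equation}\label{V}
V_k=\int_0^{t_k}\gamma(s)\nabla b(Y_s)\,dW_s+\int_0^{t_k}\gamma(s)D_s\,ds,
\qquad D_s=\nabla b(Y_s)\,b(Y_{\eta_{mn}(s)})+\tfrac12\Delta b(Y_s).
\end{equation}

\noindent$\bullet$ {\bf The stochastic integral.}
Since $|\nabla b|^2\le d\beta^2$, Lemma \ref{lem:ito} and \eqref{gamma} give
\begin{equation}\label{term1}
\np{\int_0^{t_k}\gamma(s)\nabla b(Y_s)\,dW_s}\le
\beta h\sqrt{\frac{d\mu(1+\mu)}6}\,\sqrt{t_k}.
\end{equation}

\noindent$\bullet$ {\bf The time integral.}
From $|b(x)|\le B+\beta|x-x_0|$, we get
\[
\np{Y_t-x_0}\le\sqrt{d\,t}+\int_0^t\Big(B+\beta\np{Y_{\eta_{mn}(s)}-x_0}\Big)ds.
\]
Lemma \ref{lem:gron} with $g(s)=B+\sqrt d/(2\sqrt s)$ then yields
\[
\np{Y_t-x_0}\le R(t):=e^{\beta t}\sqrt{d\,t}+B\,\frac{e^{\beta t}-1}\beta.
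\]
As $R$ is increasing, Assumption $(\mathbf R)$ implies
\[
\np{D_s}\le\beta\big(B+\beta R(s)\big)+a_0+a_1R(s)=\psi(s).
\]
On each $(t_j,t_{j+1}]$, $\psi$ is non-decreasing and $\gamma$ is non-increasing.
By Chebyshev's integral inequality, the mean of their product is at most the
product of their means. With Minkowski's inequality and \eqref{gamma}, we obtain
\begin{equation}\label{term2}
\np{\int_0^{t_k}\gamma(s)D_s\,ds}\le\frac{\mu h}2\int_0^{t_k}\psi(s)\,ds.
\end{equation}

\noindent$\bullet$ {\bf Conclusion.}
Let $u(t)=\np{Y_t-X^n_t}$. By \eqref{dec} and \eqref{V}--\eqref{term2}, for
$0\le k\le n$,
\[
u(t_k)\le\int_0^{t_k}\big(g(s)+\beta u(\eta_n(s))\big)ds,\qquad
g(s)=h\sqrt\mu\,\bigg(\frac\beta{2\sqrt s}\sqrt{\frac{d(1+\mu)}6}
+\frac{\sqrt\mu}2\,\psi(s)\bigg).
\]
Lemma \ref{lem:gron} gives $u(T)\le\int_0^Te^{\beta(T-s)}g(s)\,ds=h\sqrt{\mu K_m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:mgf}}\label{sec:mgf}

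For $1\le\ell\le L$, set
\[
F_\ell=f(X^{m^\ell}_T)-f(X^{m^{\ell-1}}_T),\qquad
\sigma_\ell^2=\Lf^2\,\frac{K_m(m-1)T^2}{m^{2\ell-1}}.
\]
Since $f$ is Lipschitz, Proposition \ref{prop:strong} with $n=m^{\ell-1}$ gives
$\E F_\ell^{2p}\le(2p-1)!!\,\sigma_\ell^{2p}$ for every $p\ge1$. So, for all
$\lambda\in\R$,
\[
\E\cosh(\lambda F_\ell)=\sum_{p\ge0}\frac{\lambda^{2p}\,\E F_\ell^{2p}}{(2p)!}
\le\sum_{p\ge0}\frac{(\lambda\sigma_\ell)^{2p}}{2^p\,p!}
=e^{\lambda^2\sigma_\ell^2/2}.
\]
By Jensen's inequality and then $xy\le\big(\frac{x+y}2\big)^2$,
\begin{equation}\label{center}
\E\,e^{\lambda(F_\ell-\E F_\ell)}\le\E\,e^{\lambda F_\ell}\;\E\,e^{-\lambda F_\ell}
\le\big(\E\cosh(\lambda F_\ell)\big)^2\le e^{\lambda^2\sigma_\ell^2}.
\end{equation}
The summands of \eqref{estim} are independent. Applying \eqref{level0} at
$\lambda/N_0$ and \eqref{center} at $\lambda/N_\ell$, we conclude that
\[
\E\,e^{\lambda(\hat Q-\E\hat Q)}\le
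\exp\bigg\{\frac{\lambda^2\Lf^2T}{2N_0}
+\sum_{\ell=1}^L\frac{\lambda^2\sigma_\ell^2}{N_\ell}\bigg\},
\]
which is the claim. \qed

\appendix
\section{Comparison of the constants}

Theorems 3.2 and 3.3 of \cite{JK} have the same form as Theorems \ref{thm:mgf}
and \ref{thm:main}, on restricted ranges of $\lambda$ and $\alpha$. In place of
$K_\infty$ they have a constant $K_{1,\infty}$. In place of $K_m$ they have the last
constant of the list (CN) in \cite[Section 3.1]{JK}, which we call $\CJK$. We
now work under the hypotheses of those theorems and write
$\beta=[\dot b]_\infty$, $\beta_2=[\ddot b]_\infty$ and
$\theta=[\dot f]_{\rm lip}/\Lf>0$.

\subsection*{The bias}
Take $a_0=a_1=a$, where $a$ is the constant $a_{\Delta b}$ of \cite{JK}. After an
integration by parts, the first term of \eqref{K} is the first term of
$\sqrt{K_{1,m}}$ in \cite[Proposition 2.1]{JK}. The second term of \eqref{K} equals
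\[
\sqrt\mu\,e^{\beta T}\bigg(\frac B2\Big(a\,\frac{\beta T-1+e^{-\beta T}}{\beta^2}
+\beta T\Big)+a\,\frac{1-e^{-\beta T}}{2\beta}
+\frac{\sqrt d}3(\beta^2+a)T^{3/2}\bigg).
\]
The proof of that proposition ends with the same expression, with the last two
summands doubled. Hence $K_m\le K_{1,m}$, including for $m=\infty$. (We use the
value of $K_{1,m}$ derived in that proof. The statement in \cite{JK} has
$2\beta^2$ for $\beta^2$ in the inner denominator, apparently a misprint.)

\subsection*{The variance}
Since $|\Delta b|\le\sum_j\|\partial_j\nabla b\|\le d\beta_2$, we may also take
$a_0=d\beta_2/2$ and $a_1=0$.

\begin{prop}\label{prop:comp}
With this choice, $\min(T,1)^2K_m\le\CJK$.
\end{prop}

\begin{proof}
The definition of $\CJK$ can be written as
\begin{equation}\label{CJK}
\CJK=d\,T\int_0^Te^{2\beta(T-t)}(\theta+w(t))^2dt\;
\sup_{r\in[0,T)}\frac{\theta C_1+\Phi(r,0)/w(r)}{\theta+w(r)}.
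\end{equation}
Here $\Phi$ is as in (CN), $C_1$ is the constant in the exponent of
\cite[Theorem 3.1]{JK} evaluated at $x=2\beta/(\theta T)$, and
$w=\sqrt{\rho/\hat\rho}$, where $\rho n^2$ is the threshold in that theorem and
$\hat\rho$ is as in (CN). We bound the supremum from below by the value at $r=t$.
We then apply the Cauchy--Schwarz inequality, first to the two-term sums and then
to the integral. This eliminates $w$ and gives
\begin{equation}\label{low}
\sqrt{\CJK}\ge\sqrt d\int_0^Te^{\beta(T-t)}
\big(\theta\sqrt{C_1}+\sqrt{\Phi(t,0)}\big)dt.
\end{equation}
In (CN), $\Phi(t,0)$ has the form $(\sum_{i=1}^3y_i)(\sum_{i=1}^3z_i/y_i)$ with
$y_i>0$ and $z_i\ge0$, so $\sqrt{\Phi(t,0)}\ge\sqrt{z_1}+\sqrt{z_2}$. Dropping
non-negative terms from the definitions, we find
\begin{align*}
\theta^2C_1&\ge\theta^2\mu T^2(3d+1)x^2/4\ge4\mu\beta^2,\\
z_1&=\tfrac23(\ln2)(1+\mu)\,d\beta_2^2\,\Phi_3(t)^2
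\ge\tfrac12\,\mu d\beta_2^2\,\Phi_3(t)^2,\\
z_2&=\phi_2(t,0)\ge\mu(B+\beta)^2(e^{\beta T}-e^{\beta t})^2.
\end{align*}
With $u=T-t$, we have $\Phi_3(t)=q(u)+\beta\int_0^uq(s)\,ds$, where
$q(u)^2=(1-e^{-2\beta u})/(2\beta)\ge u/(1+2\beta u)$. As $q$ is concave,
$\Phi_3(t)\ge q(u)(1+\beta u/2)\ge\sqrt{u/2}$. Insert these bounds in
\eqref{low} and set $y=\beta T$. Using $e^{\beta u}-1\ge\beta u$ and
$\int_0^Te^{\beta u}\sqrt u\,du\ge\frac23\sqrt T\,(e^y-1)/\beta$, we get
\[
\sqrt{\CJK/\mu}\ge\sqrt d\,e^y\Big(2(1-e^{-y})+\frac{y^2}2\Big)
+\frac{BTye^y}2+\frac{d\beta_2\sqrt T\,(e^y-1)}{3\beta}.
\]
On the other hand, \eqref{K} and $1+\mu\le3\mu$ give
\[
\sqrt{K_m/\mu}\le\frac{\sqrt d\,e^y}{\sqrt T}\Big(\frac y{\sqrt2}+\frac{y^2}3\Big)
+\frac{Bye^y}2+\frac{d\beta_2(e^y-1)}{4\beta}.
\]
Multiply the last inequality by $\min(T,1)$, which is at most $T$ and at most
$\sqrt T$, and compare term by term. For the first terms, use
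$1-e^{-y}\ge\frac y{1+y}$ and
$\frac2{1+y}+\frac y6\ge\frac2{\sqrt3}-\frac16>\frac1{\sqrt2}$.
\end{proof}

For $T\ge1$, Theorems \ref{thm:mgf} and \ref{thm:main} thus imply
\cite[Theorems 3.2 and 3.3]{JK}.

\begin{remark}
The factor $T$ in front of \eqref{CJK} enters through an application of Jensen's
inequality in \cite[Section 6]{JK} which, as written, requires $T\ge1$. For $T<1$,
the argument there gives $\CJK/T$. We only claim that $K_m$ is at most $1/T$
times this corrected constant.

The printed constant cannot be kept for small $T$. Take $d=1$, $m=2$, $x_0=0$,
$b(x)=x/T$, $f(x)=x$ and $N_0=\dots=N_L=N$. The constants $\beta=1/T$,
$\beta_2=\theta=1$ and $a_{\Delta b}=a_{\nabla\Delta b}=0$ are admissible. As
$T\to0$, the three $\rho$-constants entering $\hat\rho$ have orders $T^{-1}$, $T^2$
and $T^{-2}$. With $u=T-r$, the functions $\Phi_1,\Phi_2,\Phi_3$ and
$\phi_2(\cdot,0)$ of (CN) have orders $u$, $u\sqrt T$, $\sqrt u$ and $u^2T^{-4}$ at
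$r$. Substitution gives $w(r)=\mathcal O(1)$ and
$C_1+\Phi(r,0)/w(r)=\mathcal O(T^{-2})$ uniformly in $r$, so that
$\CJK=\mathcal O(1)$. The variance parameter in \cite{JK} is therefore
$(T+\mathcal O(T^2))/N$, uniformly in $L$. But $X^2_T-X^1_T=W_{T/2}/2$, so
$\hat Q$ is Gaussian with variance at least $9T/(8N)$. For small $T$, this
contradicts the printed bound on the moment generating function. It also
contradicts the printed tail bound at $\alpha=A/\sqrt N$, when $A$, then $N$, then
$L$ are taken large.
\end{remark}

\end{document}
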